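\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, bm, enumitem}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gf}{\overrightarrow{G}_f}

\title[Deformation retractions of Hom complexes]{Explicit deformation retractions of Hom complexes whose codomains are cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fujii, Iwamasa, Kimura, Nozaki, and Suzuki proved that, for a connected graph $G$ and a cycle $C_k$, every connected component of the Hom complex $\mathrm{Hom}(G,C_k)$ has the homotopy type of a point or a circle, and they gave a criterion separating the two cases.
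We give a short elementary proof of both results.
In suitable real coordinates, the complex is closed under coordinatewise maximum and minimum, and a formula in these two operations deforms each component onto a point or an embedded circle.
Beyond point-set topology, the proof uses only the lifting of paths from a circle to the real line.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:Introduction}
All graphs below are finite, simple, and nonempty.
The \emph{Hom complex} $\Hom(G,H)$ assembles the graph homomorphisms $G\to H$ into a polyhedral complex, whose edges record the ways of changing a homomorphism at one vertex.
It grew out of Lov\'asz's topological lower bound for the chromatic number~\cite{Lov78}, and it was studied systematically by Babson and Kozlov~\cite{BaKo06}.
Its connected components are also the subject of the recoloring problem~\cite{CHJ11,Wro20}.

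Write $C_k$ for the cycle of length $k$.
\v{C}uki\'c and Kozlov~\cite{CuKo06} determined the homotopy type of $\Hom(G,C_k)$ when $G$ is itself a cycle.
The purpose of this paper is to give a simpler proof of the following extension, due to Fujii, Iwamasa, Kimura, Nozaki, and Suzuki.

\begin{theorem}[{\cite[Theorem~1.1]{FIKNS25}}]
\label{thm:main}
For every connected graph $G$ and every $k\geq 3$, each connected component of $\Hom(G,C_k)$ has the homotopy type of a point or of a circle.
\end{theorem}

We also reprove their criterion \cite[Theorem~5.1]{FIKNS25} for deciding which case occurs; see Theorem~\ref{thm:criterion}.

The idea is as follows.
Apart from two trivial cases, a component of $\Hom(G,C_k)$ lies in a torus with one circle factor for each vertex of $G$.
In real coordinates on this torus, an edge of $G$ confines the coordinates of its two ends to a staircase in the plane.
A staircase is totally ordered, so all these constraints are preserved by the coordinatewise maximum $\vee$ and minimum $\wedge$.
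We can therefore squeeze a point $\bm x$ between two others by forming
\[
(\bm x\vee\bm a)\wedge\bm b .
\]
This expression equals $\bm x$ when $\bm a\leq\bm x\leq\bm b$, and it equals $\bm a$ when $\bm a=\bm b$.
Moving $\bm a$ and $\bm b$ towards each other gives the required deformation.

\subsection*{Related work}
The proof in \cite{FIKNS25} has three stages.
A cube complex is shown to cover the given component, by comparing $1$-skeletons and verifying a flag condition.
The cover is then contracted cube by cube along a filtration, with an appeal to Whitehead's theorem.
Finally, the deck group is computed and the uniqueness of Eilenberg--MacLane spaces is applied.
Fujii--Kimura--Nozaki~\cite{FKN25} and Matsushita~\cite{Mat25} follow the same overall plan, using poset topology, to treat all square-free codomains.
We do not address that more general setting.

The digraph $\Gf$, the complex $D_f$, and its map to $\Hom(G,C_k)$ are taken from \cite{FIKNS25}, but we use none of the results of that paper.
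By defining the map on all of $\R^{V(G)}$, we reduce the first stage to lifting a path from a torus.
The other two stages are replaced by the formula above, so no filtration or homotopy group is needed.
The formula also exhibits the strong deformation retractions whose existence is deduced from Whitehead's theorem in \cite[Remark~5.2]{FIKNS25}.

The order-theoretic ingredients have well-known precedents.
Propp~\cite[Section~2]{Pro02} showed that height functions of graph orientations form a lattice, precisely because the allowed pairs of values on an edge are totally ordered.
Lemma~\ref{lem:lattice} is a continuous form of his observation.
The cycle of moves that changes every vertex of an acyclic orientation once also appears there.
That a directed cycle freezes its vertices is familiar from recoloring~\cite{CHJ11,Wro20}.
Contracting a bounded topological lattice along a path is a classical device; see \cite{DySh59} for early work on the connectivity of such lattices, and \cite{Tay77,MeOp24} for other ways in which algebraic operations restrict homotopy types.
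Our contribution is to apply the lattice operations to all points of $D_f$, and to do so periodically, so that the deformation descends to the Hom complex.

\subsection*{Outline of the paper}
Section~\ref{sec:Preliminaries} recalls the definition of $\Hom(G,H)$ and settles the trivial cases.
Section~\ref{sec:Construction} presents each remaining component as the image of a sublattice of $\R^{V(G)}$.
Section~\ref{sec:Deforming} writes down the deformation retractions and proves Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:Preliminaries}
For a nonempty finite set $A$, let $\Delta^A$ be the geometric simplex with vertex set $A$.
The \emph{support} $\supp z\subseteq A$ of $z\in\Delta^A$ is the vertex set of the smallest face containing $z$.

\begin{definition}[{see \cite[Definition~1.2]{BaKo06}}]
The complex $\Hom(G,H)\subseteq\prod_{v\in V(G)}\Delta^{V(H)}$ consists of the points $(z_v)_{v\in V(G)}$ such that, for each edge $uv$ of $G$, every element of $\supp z_u$ is adjacent in $H$ to every element of $\supp z_v$.
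Its cells are the products $\prod_v\Delta^{A_v}$ contained in it, and so its vertices are the homomorphisms $G\to H$.
\end{definition}

Since this is a finite polyhedral complex, it is the disjoint union of its components, and each component is compact, is path-connected, and contains a homomorphism.

We take $\Z/k\Z$ as the vertex set of $C_k$, with $i$ adjacent to $i\pm1$.
Fix a connected graph $G$, and put $V=V(G)$ and $n=|V|$.
Fix also a homomorphism $f\colon G\to C_k$, and let $X_f$ be the component of $\Hom(G,C_k)$ containing it.

Let $N\subseteq\Delta^{\Z/k\Z}$ be the union of the segments $\Delta^{\{i-1,i+1\}}$ for $i\in\Z/k\Z$, and let $N_v$ be the component of $N$ containing $f(v)$.
If $n\geq2$, then every $v\in V$ has a neighbor, which forces $z_v\in N$ at every point of $\Hom(G,C_k)$.
As $X_f$ is connected, we obtain
\begin{equation}
\label{eqn:torus}
X_f\subseteq T_f:=\prod_{v\in V}N_v\qquad(n\geq 2).
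\end{equation}

\begin{proposition}
\label{prop:trivial}
If $n=1$ or $k=4$, then $X_f$ is a single closed cell, and hence is contractible.
\end{proposition}
\begin{proof}
For $n=1$ we have $X_f=\Delta^{\Z/k\Z}$.
For $n\geq2$ and $k=4$, each $N_v$ is the segment joining $f(v)$ to $f(v)+2$.
Every even vertex of $C_4$ is adjacent to every odd one, so the cube $T_f$ is a cell of $\Hom(G,C_4)$.
It equals $X_f$ by \eqref{eqn:torus}.
\end{proof}

\section{Construction of the lattice}
\label{sec:Construction}
From now on, assume that $n\geq2$ and $k\neq4$.
Then the additive order $k'=k/\gcd(k,2)$ of $2$ in $\Z/k\Z$ is at least $3$, and $N_v$ is a $k'$-gon with consecutive vertices $f(v),f(v)+2,f(v)+4,\dots$.
Let $p_v\colon\R\to N_v$ send each integer $m$ to the vertex $f(v)+2m$ and be affine on each interval $[m,m+1]$.
This map identifies $N_v$ with the circle $\R/k'\Z$.
Let
\[
p=\prod_{v\in V}p_v\colon\R^V\to T_f .
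\]
Writing $\langle t\rangle=\{\lfloor t\rfloor,\lceil t\rceil\}$ for $t\in\R$, we have $\supp p_v(t)=\{\,f(v)+2a\mid a\in\langle t\rangle\,\}$.
We denote the constant vectors with entries $0$ and $1$ by $\bm 0$ and $\bm 1$; thus $p(\bm 0)=f$.
The symbols $\leq$, $\vee$, and $\wedge$ denote the coordinatewise order, maximum, and minimum.

\begin{definition}
\label{def:D}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The digraph $\Gf$ is the orientation of $G$ in which an edge $uv$ becomes the arc $(u,v)$ when $f(v)=f(u)+1$.
\item The \emph{staircase} (Figure~\ref{fig:staircase}) is
\begin{align*}
\Sigma&=\{\,(s,t)\in\R^2\mid a-b\in\{0,1\}\text{ for all }a\in\langle s\rangle\text{ and }b\in\langle t\rangle\,\}\\
&=\bigcup_{m\in\Z}\bigl([m,m+1]\times\{m\}\bigr)\cup\bigl(\{m+1\}\times[m,m+1]\bigr).
\end{align*}
\item Put $D_f=\{\,\bm x\in\R^V\mid (x_u,x_v)\in\Sigma\text{ for every arc $(u,v)$ of $\Gf$}\,\}$, and let $E_f$ be the component of $D_f$ containing $\bm 0$.
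\end{enumerate}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[gray,dashed] (-0.6,-0.6) -- (2.6,2.6) node[right,black] {\scriptsize $s=t$};
\draw[thick] (0,0) -- (1,0) -- (1,1) -- (2,1) -- (2,2);
\draw[thick,dotted] (0,-0.7) -- (0,0);
\draw[thick,dotted] (2,2) -- (2.7,2);
\foreach \x/\y in {0/0,1/0,1/1,2/1,2/2} \fill (\x,\y) circle[radius=2pt];
\node[above left] at (0,0) {\scriptsize $(0,0)$};
\node[below right] at (1,0) {\scriptsize $(1,0)$};
\node[above left] at (1,1) {\scriptsize $(1,1)$};
\node[below right] at (2,1) {\scriptsize $(2,1)$};
\node[above left] at (2,2) {\scriptsize $(2,2)$};
\end{tikzpicture}
\caption{The staircase $\Sigma$.}
\label{fig:staircase}
\end{figure}

The staircase is totally ordered by $\leq$, lies in the strip $0\leq s-t\leq1$, and meets the diagonal only at integer points.
Since $G$ is connected, the second property gives
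\begin{equation}
\label{eqn:spread}
|x_u-x_v|\leq n-1\qquad\text{for all $\bm x\in D_f$ and $u,v\in V$.}
\end{equation}
Clearly $D_f+\bm 1=D_f$.
Moreover, together with any point $\bm x$, the set $D_f$ contains the cube $\prod_v[\lfloor x_v\rfloor,\lceil x_v\rceil]$.
Thus $D_f$ and $E_f$ are unions of closed cubes of the integer grid.
In particular, both are closed, and $E_f$ is path-connected.

\begin{lemma}
\label{lem:lattice}
Both $D_f$ and $E_f$ are closed under $\vee$ and $\wedge$.
\end{lemma}
\begin{proof}
Any two points of $\Sigma$ are comparable, so their maximum and minimum are again these two points.
This proves the claim for $D_f$.
Each operation then maps $E_f\times E_f$ onto a connected subset of $D_f$ containing $\bm 0$, and hence into $E_f$.
\end{proof}

\begin{proposition}
\label{prop:coordinates}
We have $p(E_f)=X_f$.
Two points $\bm x,\bm y\in D_f$ satisfy $p(\bm x)=p(\bm y)$ if and only if $\bm y-\bm x$ is an integer multiple of $k'\bm 1$.
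\end{proposition}
\begin{proof}
Let $(u,v)$ be an arc and let $a,b\in\Z$.
The vertices $f(u)+2a$ and $f(v)+2b$ of $C_k$ are adjacent exactly when $1-2(a-b)\equiv\pm1\pmod k$, that is, when $a-b\equiv0$ or $1\pmod{k'}$.
For $\bm x\in\R^V$, the differences $a-b$ with $a\in\langle x_u\rangle$ and $b\in\langle x_v\rangle$ form a set of consecutive integers.
As $k'\geq3$, they all satisfy this congruence if and only if they all lie in $\{jk',jk'+1\}$ for a single $j\in\Z$.
Therefore
\begin{equation}
\label{eqn:preimage}
p(\bm x)\in\Hom(G,C_k)\iff (x_u,x_v)\in\bigcup_{j\in\Z}\bigl(\Sigma+(jk',0)\bigr)\text{ for every arc $(u,v)$.}
\end{equation}
In particular, $p(E_f)$ is a connected subset of $\Hom(G,C_k)$ containing $f$, so $p(E_f)\subseteq X_f$.

Conversely, join $f$ to any given point of $X_f$ by a path in $X_f\subseteq T_f$.
Lift it through $p$, coordinate by coordinate, to a path in $\R^V$ starting at $\bm 0$.
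The translates of $\Sigma$ in \eqref{eqn:preimage} lie in the strips $jk'\leq s-t\leq jk'+1$, which are separated by gaps.
Hence, along the lift, $(x_u,x_v)$ stays in $\Sigma$ for every arc $(u,v)$.
So the lift lies in $E_f$, and $X_f\subseteq p(E_f)$.

Finally, $p(\bm x)=p(\bm y)$ means that $y_v-x_v\in k'\Z$ for all $v$.
For $\bm x,\bm y\in D_f$, these numbers differ by at most $1$ at the two ends of an arc $(u,v)$, since $x_u-x_v$ and $y_u-y_v$ lie in $[0,1]$.
So they agree on each arc, and hence on all of the connected graph $G$.
\end{proof}

\section{Deforming onto a point or a circle}
\label{sec:Deforming}
We keep the assumptions $n\geq2$ and $k\neq4$.

\begin{theorem}
\label{thm:criterion}
If $\Gf$ has a directed cycle, then $X_f$ strongly deformation retracts onto the point $f$.
If $\Gf$ is acyclic, then $X_f$ strongly deformation retracts onto an embedded circle.
\end{theorem}
\begin{proof}
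\emph{Suppose that a vertex $w$ lies on a directed cycle.}
For $\bm x\in D_f$ we have $x_u\geq x_v$ on every arc $(u,v)$, so $\bm x$ is constant on this cycle.
Since $\Sigma$ meets the diagonal only at integer points, $x_w$ is an integer.
Hence $x_w=0$ throughout the connected set $E_f$.
Consequently, $E_f$ is compact by \eqref{eqn:spread}, and $p\colon E_f\to X_f$ is bijective by Proposition~\ref{prop:coordinates}.
It is thus a homeomorphism, and it suffices to deform $E_f$ onto $\bm 0$.

Let $\bm a$ and $\bm b$ be the coordinatewise minimum and maximum of the finitely many integer points of $E_f$.
They belong to $E_f$ by Lemma~\ref{lem:lattice}, and $\bm a\leq\bm x\leq\bm b$ for all $\bm x\in E_f$, because $E_f$ is a union of grid cubes.
Choose paths $\alpha,\beta\colon[0,1]\to E_f$ from $\bm 0$ to $\bm a$ and to $\bm b$, respectively.
Replacing them by $\alpha\wedge\bm 0$ and $\beta\vee\bm 0$, we may assume that $\alpha\leq\bm 0\leq\beta$.
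By Lemma~\ref{lem:lattice},
\[
h(\bm x,s)=\bigl(\bm x\vee\alpha(s)\bigr)\wedge\beta(s)
\]
defines a continuous map $E_f\times[0,1]\to E_f$.
It satisfies $h(\bm x,1)=\bm x$, $h(\bm x,0)=\bm 0$, and $h(\bm 0,s)=\bm 0$, as required.

\medskip
\emph{Suppose that $\Gf$ is acyclic.}
List the vertices as $v_1,\dots,v_n$ so that every arc goes from an earlier vertex to a later one.
Define $\gamma\colon\R\to\R^V$ as follows.
For each $m\in\Z$, put $\gamma(m)=m\bm 1$.
During $[m,m+1]$, raise the coordinates $v_1,\dots,v_n$ from $m$ to $m+1$ one after another, each at constant speed in time $1/n$.
The tail of each arc moves before its head, so the corresponding pair of coordinates runs along $\Sigma$.
Thus $\gamma$ is a nondecreasing continuous path in $D_f$.
With $\mu(\bm x)=\frac1n\sum_v x_v$, we have
\[
\gamma(t+1)=\gamma(t)+\bm 1\qquad\text{and}\qquad\mu(\gamma(t))=t.
\]
Every coordinate of $\gamma(t)$ is within $1$ of $t$, and by \eqref{eqn:spread} every coordinate of $\bm x\in D_f$ is within $n-1$ of $\mu(\bm x)$.
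Hence
\begin{equation}
\label{eqn:sandwich}
\gamma\bigl(\mu(\bm x)-n\bigr)\leq\bm x\leq\gamma\bigl(\mu(\bm x)+n\bigr)\qquad\text{for all $\bm x\in D_f$.}
\end{equation}
By Lemma~\ref{lem:lattice},
\[
h(\bm x,s)=\Bigl(\bm x\vee\gamma\bigl(\mu(\bm x)-ns\bigr)\Bigr)\wedge\gamma\bigl(\mu(\bm x)+ns\bigr)
\]
defines a continuous map $D_f\times[0,1]\to D_f$.
We have $h(\bm x,1)=\bm x$ by \eqref{eqn:sandwich}, and $h(\bm x,0)=\gamma(\mu(\bm x))$.
Also $h(\gamma(t),s)=\gamma(t)$, since $\gamma$ is nondecreasing.
So $h$ is a strong deformation retraction of $D_f$ onto $\gamma(\R)$.
In particular, $D_f$ is connected, that is, $D_f=E_f$.

Since $h(\bm x+\bm 1,s)=h(\bm x,s)+\bm 1$, Proposition~\ref{prop:coordinates} shows that
\[
\bar h\bigl(p(\bm x),s\bigr)=p\bigl(h(\bm x,s)\bigr)\qquad(\bm x\in D_f)
\]
gives a well-defined map $\bar h\colon X_f\times[0,1]\to X_f$.
To see that it is continuous, note that the set $K=\{\,\bm x\in D_f\mid 0\leq\mu(\bm x)\leq k'\,\}$ is compact by \eqref{eqn:spread} and satisfies $p(K)=X_f$, so that $p\times\mathrm{id}\colon K\times[0,1]\to X_f\times[0,1]$ is a quotient map.
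Thus $\bar h$ is a strong deformation retraction of $X_f$ onto $p(\gamma(\R))$.
By Proposition~\ref{prop:coordinates} and the two identities for $\gamma$, we have $p(\gamma(t))=p(\gamma(t'))$ if and only if $t'-t\in k'\Z$.
Therefore $p(\gamma(\R))$ is homeomorphic to the circle $\R/k'\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every component is $X_f$ for some homomorphism $f$.
Proposition~\ref{prop:trivial} applies when $n=1$ or $k=4$, and Theorem~\ref{thm:criterion} applies in all other cases.
\end{proof}

\end{document}
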